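\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmP}{Theorem 1$'$}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{The supercritical H\'enon equation near the ball:\\ resonant exponents and non existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $-\Delta u=|x|^\alpha u^p$ in $\Omega\subset\R^N$, $u=0$ on $\partial\Omega$, for $N\ge3$ and $1<p<p_\alpha=\frac{N+2+2\alpha}{N-2}$. If $0<\alpha\le4$, we show that for every such $p$ there is a positive solution on every domain sufficiently close to the unit ball. No symmetry or smoothness of the domain is needed, and exponents at which the radial solution is degenerate are included. If $\alpha>4$, the same holds with at most $\lceil\alpha/2\rceil-2$ exceptional values of $p$.

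We also show that closeness to the ball cannot be replaced by the assumption $0\in\Omega$. If $p>5$ and $\alpha$ is large, there is no positive solution on a unit ball whose centre is at distance at least $C\alpha^{-1}\log\alpha$, and less than $1$, from the origin. This answers a question of Cowan.
\end{abstract}

\section{Introduction}

This paper concerns positive solutions of the H\'enon equation
\begin{equation}\label{H}
-\Delta u=|x|^\alpha u^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $N\ge3$, $\alpha>0$ and $p>1$. Solutions are understood to lie in $H_0^1(\Omega)\cap L^\infty(\Omega)\cap C^2(\Omega)$, so they are classical up to the boundary when $\Omega$ is smooth. We write $B$ for the unit ball, $B_r$ for the ball of radius $r$ about the origin, and
\[
p_S=\frac{N+2}{N-2},\qquad p_\alpha=\frac{N+2+2\alpha}{N-2}.
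\]
For $p<p_S$, minimization gives a positive solution on any $\Omega$. For $p\ge p_\alpha$, the Pohozaev identity excludes one on smooth domains star shaped about the origin. In between, the two basic results are the following.

\begin{thmA}[Ni \cite{Ni}]
For $1<p<p_\alpha$, problem \eqref{H} has a positive radial solution $v_p$ on $B$.
\end{thmA}

\begin{thmB}[Cowan \cite{Cow}]
There is a sequence $p_k\nearrow p_\alpha$ such that, if $p\in[p_S,p_\alpha)$ is not a term of it, then \eqref{H} has a positive solution on all sufficiently small smooth perturbations of $B$.
\end{thmB}

The radial solution is unique, by scaling. The exponents omitted in Theorem B contain those at which it is degenerate, and they are controlled by an analyticity argument of del Pino and Wei \cite{DW}. The Morse index of $v_p$, and bifurcation from it, were later studied in \cite{AG1,AG2,Ama,FN,Du}. Solutions on general domains containing the origin are known when $p$ is close to $p_\alpha$ and $\alpha$ is not an even integer \cite{GG1,GGN}. Recently Gladiali and Grossi \cite{GG2} reached every $p<p_\alpha$ on domains which are invariant under $O(N-1)\times O(1)$ and satisfy an angular monotonicity condition; see also \cite{CM}.

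Our first result assumes no symmetry. Call a domain $\Omega$ an \emph{$\eps$-perturbation of $B$} if $B_{1-\eps}\subset\Omega\subset B_{1+\eps}$.

\begin{thm}\label{main}
Let $N\ge3$ and $\alpha>0$. There is a set $E\subset[p_S,p_\alpha)$ with at most $\max\{0,\lceil\alpha/2\rceil-2\}$ elements and the following property. For every $p\in(1,p_\alpha)\setminus E$ there is $\eps>0$ such that \eqref{H} has a positive solution on every $\eps$-perturbation of $B$. In particular, if $0<\alpha\le4$ this holds for all $1<p<p_\alpha$.
\end{thm}

The proof has two main parts. First, a monotonicity property in $p$ shows that each degree $k$ of spherical harmonics produces at most one degenerate exponent. Second, we show that $v_p$ persists when it is degenerate with $k=2$. Such degeneracy does occur in the supercritical range \cite{FN}. To our knowledge this is the first existence result for arbitrary perturbations at a degenerate supercritical exponent. That $k=1$ causes no difficulty for $p>p_S$ follows from a computation of Du \cite{Du}, which we extend to every $k$.

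One might hope that \eqref{H} is solvable for all $p<p_\alpha$ as soon as $0\in\Omega$. Cowan \cite{Cow} proved non existence on some domains far from the origin, and asked whether it can occur on domains containing the origin. It can, even on balls.

\begin{thm}\label{non}
Let $N\ge3$ and $p>5$. There is $C_0=C_0(N,p)$ such that \eqref{H} has no positive solution on the ball $B_1(x_0)$ whenever
\[
\alpha\ge C_0\qquad\text{and}\qquad C_0\,\frac{\log\alpha}{\alpha}\le|x_0|<1 .
\]
\end{thm}

These balls contain the origin, and $p<p_\alpha$ for large $\alpha$. Thus, for fixed $p>5$, the number $\eps$ in Theorem \ref{main} must tend to zero as $\alpha\to\infty$. When $N=3$, the condition $p>5$ is just $p>p_S$.

We turn to exterior domains. A fast decay solution of $-\Delta w=w^p$, that is, one with $w=O(|x|^{2-N})$, exists outside any smooth obstacle when $p$ is slightly larger than $p_S$ \cite{DDMW}. It exists for all $p>p_S$ outside certain symmetric obstacles \cite{GG2}, and outside small perturbations of $B$ when $p$ avoids a sequence \cite{Cow}. Theorem \ref{main} gives an explicit interval without exceptions.

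\begin{cor}\label{ext}
For every $p_S<p\le\frac{N+6}{N-2}$ there is $\eps>0$ such that $-\Delta w=w^p$ in $D$, $w=0$ on $\partial D$, has a positive fast decay solution on every domain $D$ with $\{|x|>1+\eps\}\subset D\subset\{|x|>1-\eps\}$.
\end{cor}

\begin{remark}
Two questions remain open. We do not know whether $E$ can be taken empty for $\alpha>4$; its elements are the degenerate exponents $p\ge p_S$ with $k\ge3$. We also do not know whether Theorem \ref{non} has an analogue for $p_S\le p\le5$.
\end{remark}

Section 2 proves Theorem 1$'$, which is Theorem \ref{main} under a condition on the radial solution. Sections 3 and 4 verify that condition. Section 5 proves Theorem \ref{non}, using an a priori estimate established in the appendix.

\section{The fixed point argument}

Fix $1<p<p_\alpha$, and put $K=|x|^\alpha$ and $v=v_p$. Functions are extended by zero to $B_2$. Let $\cN$ be the space of solutions $\phi\in H_0^1(B)$ of
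\begin{equation}\label{lin}
-\Delta\phi=pKv^{p-1}\phi .
\end{equation}
We call $p$ \emph{degenerate} if $d=\dim\cN>0$. Choose a basis $\phi_1,\dots,\phi_d$ of $\cN$ which is orthonormal in $L^2(Kv^{p-1}dx)$, and put $\psi_i=Kv^{p-1}\phi_i$.

Let $\Omega$ be an $\eps$-perturbation of $B$ with $\eps<1$, and view its Green operator $G_\Omega$ as an operator on $L^\infty(B_2)$. Comparing Green operators in this way is in the spirit of \cite{Dan1}. The kernels of $G_\Omega$ and $G_B$ both lie between those of $G_{B_{1-\eps}}$ and $G_{B_{1+\eps}}$. Hence
\[
\|G_\Omega-G_B\|\le\|G_{B_{1+\eps}}1-G_{B_{1-\eps}}1\|_\infty\le 2\eps/N .
\]
For small $y\in\R^d$ we solve, for $(u,\tau)\in L^\infty(B_2)\times\R^d$,
\begin{equation}\label{LS}
u=G_\Omega\Big(Ku_+^p+\sum_i\tau_i\psi_i\Big),\qquad \int(u-v)\psi_i=y_i\quad(1\le i\le d).
\end{equation}
This system is $C^1$ in $(u,\tau)$, in $y$, and in the operator $G_\Omega$. At $(v,0)$, with $y=0$ and $\Omega=B$, its derivative in $(u,\tau)$ is a compact perturbation of the identity. The derivative is also injective. Indeed, if $(w,\sigma)$ is in its kernel, testing with $\phi_j$ gives $\sigma=0$; then $w\in\cN$ is orthogonal to $\cN$.

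By the implicit function theorem, for small $\eps$ and $y$ there is a unique solution $(u_\Omega(y),\tau_\Omega(y))$ near $(v,0)$. It is $C^1$ in $y$, and it converges uniformly to $(u_B(y),\tau_B(y))$ as $\eps\to0$. Define
\[
f_\Omega(y)=\int_\Omega\frac12|\nabla u_\Omega(y)|^2-\frac{K\,u_\Omega(y)_+^{p+1}}{p+1},\qquad f=f_B .
\]
By \eqref{LS}, $\partial_if_\Omega=\sum_j\tau_j\int\psi_j\,\partial_{y_i}u_\Omega=\tau_i$. So $\nabla f_\Omega=\tau_\Omega$. A critical point of $f_\Omega$ yields a non zero $u=G_\Omega(Ku_+^p)$, which is a positive solution of \eqref{H}.

\begin{thmP}
Suppose that $p$ is not degenerate, or that $0$ is an isolated critical point of $f$ whose Conley index for the flow of $-\nabla f$ is non trivial. Then \eqref{H} has a positive solution on every $\eps$-perturbation of $B$, for $\eps$ small.
\end{thmP}

\begin{proof}
If $d=0$, then \eqref{LS} is already the equation. Otherwise a small closed ball in $\R^d$ is an isolating neighbourhood of $\{0\}$. For small $\eps$ it remains isolating for all convex combinations of $-\nabla f$ and $-\nabla f_\Omega$. By continuation \cite{Con}, the maximal invariant set of $-\nabla f_\Omega$ in this ball has non trivial index, so it is not empty. A non empty compact invariant set of a gradient flow contains a critical point.
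\end{proof}

We record two properties of $f$. By uniqueness in \eqref{LS}, $u_B$ is equivariant and $f$ is invariant under the action of $O(N)$ on $\R^d\cong\cN$. Next, let $X$ be the space of functions in $C^1(\overline B)$ vanishing on $\partial B$. Near a positive solution $u$ we have $\|w/u\|_\infty\le C\|w\|_X$, so the binomial series shows that $w\mapsto K(u+w)^p$ is real analytic from $X$ to $L^\infty$; compare \cite{Dan2}. Performing the reduction in $X$ therefore shows that $f$ is analytic. The same reduction applies at any positive solution on $B$.

Write $\phi_y=\sum y_i\phi_i$, so that $u=u_B(y)=v+\phi_y+O(|y|^2)$. Testing \eqref{LS} with $\phi_j$ gives $\tau_j=-\int K\big(u^p-v^p-pv^{p-1}(u-v)\big)\phi_j$. Hence
\begin{equation}\label{cubic}
f(y)=f(0)-\frac{p(p-1)}6\int_BKv^{p-2}\phi_y^3+O(|y|^4).
\end{equation}

\section{Non degeneracy of the radial solution}

Let $\mathcal H_k$ denote the spherical harmonics of degree $k$, and put $\gamma=1+\alpha/2$.

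\begin{prop}\label{spec}
If $p\in(1,p_\alpha)$ is degenerate, there is an integer $k=k(p)$ such that
\[
\cN=\{a_k(|x|)\,Y(x/|x|):Y\in\mathcal H_k\},\qquad a_k>0\text{ on }(0,1).
\]
Moreover:
\begin{enumerate}
\item[(i)] $1\le k<\gamma$ and $p<1+\frac{4k}{N-2}$;
\item[(ii)] if $p<\bar p$ are both degenerate, then $k(p)<k(\bar p)$.
\end{enumerate}
\end{prop}

We use the variable $t=\log r\le0$, with a dot for $d/dt$. Put
\[
h=-\dot v>0,\qquad F=r^{2+\alpha}v^p,\qquad \xi=\frac{ph}{v},\qquad q=\frac Fh .
\]
Up to a factor, $\xi$ and $q$ are the classical Milne variables. The equation reads $\dot h=F-(N-2)h$, and so
\begin{equation}\label{LV}
\dot\xi=\xi P,\quad \dot q=-qQ,\qquad P=\frac\xi p+q-N+2,\quad Q=q+\xi-N-\alpha .
\end{equation}
As $t\to-\infty$, we have $h\sim c\,r^{2\gamma}$, $\xi\sim c'r^{2\gamma}$ and $q\to N+\alpha$. As $t\to0$, we have $\xi\to\infty$ and $q\to0$.

\begin{lem}\label{mono}
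The function $\xi$ is strictly increasing. If $p<\bar p<p_\alpha$, the corresponding functions satisfy $\bar q(t)<q(t)$ for all $t<0$.
\end{lem}

\begin{proof}
The Pohozaev function $r^{N-2}\big(\frac12h^2-\frac{N-2}2hv+\frac{Fv}{p+1}\big)$ vanishes at $t=-\infty$. Its derivative is $\big(\frac{N+\alpha}{p+1}-\frac{N-2}2\big)r^{N-2}Fv>0$, so it is positive. Dividing by $r^{N-2}hv$ gives $\frac\xi p+\frac{2q}{p+1}>N-2$, whence $P>0$. Since $\dot Q+qQ=\xi P>0$ and $Q(-\infty)=0$, also $Q>0$.

Thus $s=N+\alpha-q$ increases from $0$ to $N+\alpha$, and $Q=\xi-s$. From $\dot s+qs=q\xi$ we get $s/\xi\to\frac{N+\alpha}{N+2+2\alpha}$ as $t\to-\infty$, a limit independent of $p$. Taking $s$ as the variable,
\[
\frac{d\log\xi}{ds}=\frac{\xi/p+2+\alpha-s}{(N+\alpha-s)(\xi-s)} .
\]
On $\{\xi>s\}$ the right side is strictly decreasing in $p$, and it is decreasing in $\xi$ when $s<2+\alpha$. So $D(s)=\log(\bar\xi(s)/\xi(s))$ satisfies $D(0^+)=0$. Also $D'<0$ at each zero of $D$, and at each $s<2+\alpha$ where $D>0$. If $D(s_0)\ge0$, then $D$ is positive on $(0,s_0)$ and decreasing near $0$, which is impossible. Hence $\bar\xi(s)<\xi(s)$ for all $s$. Finally,
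\[
-t=\int_s^{N+\alpha}\frac{ds'}{(N+\alpha-s')(\xi(s')-s')}
\]
is larger for $\bar p$ than for $p$ at each $s$. This means $\bar s(t)>s(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spec}]
For real $k\ge0$ let $\lambda_k=k(k+N-2)$ and
\[
L_ka=\ddot a+(N-2)\dot a+\big(pr^{2+\alpha}v^{p-1}-\lambda_k\big)a .
\]
Let $a_k\sim r^k$ be the solution of $L_ka=0$ which is regular at the origin. By separation of variables, $\cN$ is the sum of the spaces $a_k\mathcal H_k$ over the integers $k$ with $a_k(1)=0$. Direct computation gives $L_0v=(p-1)F$ and
\begin{equation}\label{id}
\begin{aligned}
L_k(r^{-k}h)&=2(\gamma-k)\,r^{-k}F,\\
L_k\big(r^k((N-2)v-h)\big)&=\big((N-2)(p-1)-2\gamma-2k\big)\,r^kF .
\end{aligned}
\end{equation}
In particular $a_0$ is a multiple of $\frac{2\gamma}{p-1}v-h$. It does not vanish at $r=1$, and by Lemma \ref{mono} it has exactly one zero in $(0,1)$. Suppose that $a_k(1)=0$; then $k\ge1$. By Sturm comparison, $a_0$ vanishes in each nodal interval of $a_k$. Hence $a_k>0$ on $(0,1)$.

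By \eqref{id}, $r^{-\gamma}h$ is a positive solution of $L_\gamma a=0$, also at $r=1$. Put $\chi=a_k/(r^{-\gamma}h)$ and $\sigma=r^{N-2-2\gamma}h^2$. Then
\begin{equation}\label{chi}
\frac{d}{dt}(\sigma\dot\chi)=-(\lambda_\gamma-\lambda_k)\sigma\chi,\qquad \frac{\dot\sigma}{\sigma}=2q-N-\alpha .
\end{equation}
At the origin, $\sigma=O(r^{N-2+2\gamma})$ and $\chi,\dot\chi=O(r^{k-\gamma})$, so $\sigma\dot\chi\to0$. At $r=1$ we have $\chi=0$ and $\dot\chi<0$. Integrating \eqref{chi} gives first $k<\gamma$, and then $\dot\chi<0$ everywhere.

Now let $\bar p\ge p$ be degenerate with a degree $\bar k$, and let $\bar\chi$ be the corresponding function. The Wronskian $W=\sigma(\chi\dot{\bar\chi}-\bar\chi\dot\chi)$ vanishes at $r=1$ and is $O(r^{N-2})$ at $r=0$. By \eqref{chi},
\[
0=\int_{-\infty}^0\dot W\,dt=2\int_{-\infty}^0(q-\bar q)\,\sigma\chi\dot{\bar\chi}\,dt+(\lambda_{\bar k}-\lambda_k)\int_{-\infty}^0\sigma\chi\bar\chi\,dt .
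\]
If $\bar p=p$, this gives $\bar k=k$, so the degree is unique. If $\bar p>p$, the first integral is negative by Lemma \ref{mono}, and (ii) follows.

It remains to bound $p$. Let $\zeta=r^{-k}h+r^k((N-2)v-h)$; for $k=1$ this is the test function of \cite{Du}. It vanishes at $r=1$, and by \eqref{id},
\[
L_k\zeta=\Big[2(\gamma-k)(r^{-k}-r^k)+\big((N-2)(p-1)-4k\big)r^k\Big]F .
\]
Integration by parts gives $\int_{-\infty}^0r^{N-2}a_kL_k\zeta\,dt=0$. Since $k<\gamma$, this forces $(N-2)(p-1)<4k$.
\end{proof}

\section{Degeneracy of degree two}

\begin{prop}\label{two}
If $p$ is degenerate and $k(p)=2$, then $0$ is an isolated critical point of $f$ with non trivial Conley index.
\end{prop}

\begin{proof}
Identify $\cN$ with the trace free symmetric matrices through $A\mapsto a_2(|x|)\,Ax\cdot x/|x|^2$. For such $A$, the integral $\int_{S^{N-1}}(A\omega\cdot\omega)^3$ is a positive multiple of $\tr A^3$. Since $a_2>0$, \eqref{cubic} becomes
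\[
f(A)=f(0)-c\tr A^3+O(|A|^4),\qquad c>0,
\]
and $f$ is invariant under conjugation by $O(N)$.

\medskip\noindent\emph{Step 1: a small critical point $A\ne0$ has exactly two distinct eigenvalues, of equal multiplicity.}
Take $A=\operatorname{diag}(b)$ and write $f=f(0)-c\sum b_i^3+R(b)$. Extended to be constant in the direction $(1,\dots,1)$, the function $R$ is symmetric, analytic and $O(|b|^4)$. So $\partial_iR-\partial_jR=(b_i-b_j)R_{ij}$, with $R_{ij}$ analytic and $O(|b|^2)$. At a critical point,
\[
3c(b_i+b_j)=R_{ij}(b)\qquad\text{whenever }b_i\ne b_j .
\]
By symmetry $R_{ij}-R_{il}=(b_j-b_l)\,O(|b|)$. Three distinct values $b_i,b_j,b_l$ would therefore give $3c=O(|b|)$, which is false for small $b$. So there are two values, and their sum is $O(|b|^2)$. As $\tr A=0$, their multiplicities are equal.

This proves that $0$ is isolated when $N$ is odd.

\medskip\noindent\emph{Step 2: $0$ is isolated when $N=2m$.}
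Suppose not. By Step 1, $v$ is a uniform limit of other solutions which are invariant under $O(m)\times O(m)$. We use the reduction of Pacella and Srikanth \cite{PS}. Write an invariant function as $u=w(r,\theta)$, where $x=(x',x'')$, $|x'|=r\cos\theta$ and $|x''|=r\sin\theta$. For $z$ in the unit ball $B'$ of $\R^n$, $n=m+1\ge3$, let $\varphi$ be the angle between $z$ and $e_1$, and put $U(z)=w(|z|^{1/2},\varphi/2)$. Then $\Delta u=4|z|\Delta U$, so
\begin{equation}\label{red}
-\Delta U=\tfrac14|z|^{\alpha/2-1}U^p\quad\text{in }B',\qquad U=0\quad\text{on }\partial B' .
\end{equation}
The axis is removable, since $U$ is bounded and the axis has codimension $m\ge2$. Proposition \ref{spec}(i) gives $\alpha>2$ and
\[
p<\frac{N+6}{N-2}=\frac{n+2}{n-2}.
\]
So \eqref{red} is a \emph{subcritical} H\'enon problem. Let $V$ be its radial solution. Degree $j$ for $V$ corresponds to degree $2j$ for $v$, so the kernel at $V$ is spanned by the functions $a_2(|z|^{1/2})z_i/|z|$.

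Let $\cS$ be the set of positive solutions of \eqref{red} which are axially symmetric about $e_1$, with the $C^1$ topology. By assumption $V$ is not isolated in $\cS$. The axially symmetric kernel at $V$ is one dimensional, so the reduced equation of Section 2 is a single analytic equation in one variable $y$. It must vanish identically. Hence, near $V$, the set $\cS$ is an analytic arc $(U_y)$, where $y$ is the integral of $U_y-V$ against $z_1$ times a positive radial function. We show that the half $y>0$ of this arc cannot be continued; the method goes back to Dancer (see \cite{Dan2}).

For $U\in\cS$ let
\[
\Xi_U=z_2\partial_1U-z_1\partial_2U=-\frac{z_2}{|(z_2,\dots,z_n)|}\,\partial_\varphi U .
\]
It solves the linearized equation in $B'_+=B'\cap\{z_2>0\}$ and vanishes on $\partial B'_+$. It is identically zero only when $U=V$. Let $\mu_1(U)<\mu_2(U)$ be the first two Dirichlet eigenvalues of the linearized operator on $B'_+$, and put
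\[
\cP=\{U\in\cS:\Xi_U>0\text{ in }B'_+\}.
\]
We have $\mu_1=0$ on $\cP\cup\{V\}$, since there is a positive eigenfunction. So $\mu_2>0$ near each point of $\cP\cup\{V\}$, and there $\Xi_U$ is a first eigenfunction if $U\ne V$. It follows that $\cP$ is open in $\cS$. It also follows that $U_y$ is strictly monotone in $\varphi$ for small $y\neq0$, so that $U_y\in\cP$ exactly when $y>0$. By the maximum principle, $\cP\cup\{V\}$ is closed in $\cS$.

Let $\cR$ be the set of $U\in\cP$ which have the same energy as $V$, are not isolated in $\cS$, and have a one dimensional axially symmetric kernel. The energy is constant along arcs of solutions. Therefore, near $V$, $\cR$ consists precisely of the $U_y$ with $y>0$. Since \eqref{red} is subcritical, the solutions with a given positive energy form a compact set. Hence $\overline\cR$ is a compact subset of $\cP\cup\{V\}$.

Take $U\in\overline\cR\setminus\{V\}$. The reduction at $U$ identifies $\cS$ locally with the zero set of an analytic germ $g:(\R^l,0)\to\R^l$, and identifies kernels with $\ker Dg$. Extend $g$ holomorphically. Let $\Gamma$ be the union of those one dimensional irreducible components of the germ $g^{-1}(0)\subset\mathbb C^l$ on which $Dg$ attains rank $l-1$. Near $0$, the rank equals $l-1$ on all of $\Gamma\setminus\{0\}$.

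At a point of $\cR$, the complex zero set is contained in a smooth curve and the point is not isolated, so the zero set equals that curve. Thus the points of $\cR\setminus\{U\}$ near $U$ lie on $\Gamma$. On the other hand, $\Gamma\cap\R^l$ is a real analytic set of dimension at most one, so it consists of $0$ and an even number of half branches \cite{Sul}. These lie in $\cP$, because $\cP$ is open, and they have the energy of $U$. So they lie in $\cR$.

We conclude that $\overline\cR$ is a finite graph in which $V$ has degree one and every other vertex has even degree. No such graph exists.

\medskip\noindent\emph{Step 3: the index.}
Write $N=2^j\ell$ with $\ell$ odd, and split the coordinates into $\ell$ blocks, each indexed by $(\mathbb Z/2)^j$. Let $H\subset O(N)$ be the $2$-group generated by all sign changes of coordinates and the translations of each block. The matrices fixed by $H$ are diagonal and constant on blocks. So
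\[
\cN^H\cong\Big\{b\in\R^\ell:\sum b_i=0\Big\},\qquad f|_{\cN^H}=f(0)-2^jc\sum b_i^3+O(|b|^4).
\]
We claim that the index of $0$ for the flow restricted to $\cN^H$ has non zero Euler characteristic. This is clear if $\ell=1$.

Let $\ell\ge3$. As $\ell$ is odd, $\sum b_i^3$ has no non zero critical point on the hyperplane. Up to sign, the Euler characteristic therefore equals the total degree of the gradient of $\frac13\sum b_i^3-\frac12\sum b_i^2$ on the hyperplane. The critical points of this function are $b_i=\frac12+\epsilon_is$ with $s>0$, one for each $\epsilon\in\{\pm1\}^\ell$ having $\nu<\ell/2$ plus signs. The Hessian there is the restriction of $2s\operatorname{diag}(\epsilon)$. Since $\sum\epsilon_i<0$, it is non degenerate with $\ell-1-\nu$ negative eigenvalues. So the degree is
\[
\sum_{\nu<\ell/2}(-1)^\nu\binom\ell\nu=\pm\binom{\ell-1}{(\ell-1)/2}\ne0 .
\]

Finally, choose an $H$-invariant index pair $(W,W_-)$ for $0$ in $\cN$. Its fixed point set is an index pair in $\cN^H$; see \cite{Flo} for this use of symmetry. The Smith inequality for $2$-groups \cite[Chapter III]{Bre} gives
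\[
\dim \check H^*(W,W_-;\mathbb Z/2)\ge\dim \check H^*(W^H,W_-^H;\mathbb Z/2)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the set of degenerate $p\in[p_S,p_\alpha)$ with $k(p)\ge3$. By Proposition \ref{spec}, $k$ is injective on $E$ and takes values in $\{3,\dots,\lceil\alpha/2\rceil\}$. This bounds the size of $E$. For $p<p_S$ a solution exists by minimization. If $p\ge p_S$, then $k(p)=1$ is impossible by Proposition \ref{spec}(i). So every $p\in[p_S,p_\alpha)\setminus E$ is either not degenerate or has $k(p)=2$. Apply Proposition \ref{two} and Theorem 1$'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
Put $\alpha=(N-2)p-N-2\in(0,4]$; then $p<p_\alpha$. For small $\eps$, the set $\Omega=\{x/|x|^2:x\in D\}\cup\{0\}$ is a $2\eps$-perturbation of $B$. If $u$ is the solution given by Theorem \ref{main}, then $w(x)=|x|^{2-N}u(x/|x|^2)$ is the required solution.
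\end{proof}

\begin{remark}
If $k(p)$ is odd, then $f$ is even, and Borsuk's theorem shows that the index is non trivial whenever $0$ is isolated. For odd $k\ge3$, what is missing is thus only the isolation of $v_p$ among the solutions on $B$.
\end{remark}

\section{A non existence result}

The following estimate is proved in the appendix. It assumes no bound on the energy or on the Morse index. It fails for $p=5$, as the three dimensional bubbles show.

\begin{prop}\label{apriori}
Let $N\ge3$ and $p>5$. There are $\eta,C>0$, depending only on $N$ and $p$, with the following property. Let $K\in C^1(B_\rho(\bar x))$ satisfy $K(\bar x)>0$ and $|\nabla K|\le\eta K(\bar x)/\rho$, and let $u\in C^2(B_\rho(\bar x))$ be a positive solution of $-\Delta u=Ku^p$. Then, with $Q=B_{\rho/16}(\bar x)$ and $m=\inf_Qu$,
\[
\rho^2K(\bar x)\,m^{p-1}\le C,\qquad \int_Qu^{p+1}\le C|Q|\,m^{p+1}.
\]
\end{prop}

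We will also use the stress tensor of a solution,
\begin{equation}\label{stress}
S=\Big(\frac{|\nabla u|^2}2-\frac{Ku^{p+1}}{p+1}\Big)I-\nabla u\otimes\nabla u,\qquad \dv S=-\frac{u^{p+1}\nabla K}{p+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{non}]
Write $x_0=se$ with $|e|=1$ and $0<s<1$. Let $\Omega=B_1(x_0)$, $K=|x|^\alpha$, $R=1+s$, $y=x-x_0$ and $\delta(x)=1-|y|$. Suppose that $u$ is a positive solution. Below, $\alpha$ is large and all constants depend only on $N$ and $p$. Put
\[
D=\{x\in\Omega:e\cdot y<\tfrac12\},\qquad A=\int_\Omega\frac{Ku^{p+1}}{|x|},\qquad A_D=\int_D\frac{Ku^{p+1}}{|x|}.
\]
We show that $A_D$ is both a large and a small part of $A$.

\medskip\noindent\emph{Step 1: two Pohozaev identities.}
Let $b=\frac{(N-2)(p+1)}2-N>0$. Testing \eqref{stress} with the field $y$ gives
\begin{equation}\label{flux}
\int_{\partial\Omega}u_\nu^2=\frac2{p+1}\int_\Omega\Big(\alpha\frac{y\cdot x}{|x|^2}-b\Big)Ku^{p+1}\le C\alpha A .
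\end{equation}
The conformal field $X=(e\cdot y)y-\frac12(1+|y|^2)e$ is tangent to $\partial\Omega$, and the symmetric part of $DX$ is $(e\cdot y)I$. Also $\int(e\cdot y)|\nabla u|^2=\int(e\cdot y)Ku^{p+1}$, because $e\cdot y$ is harmonic. Testing \eqref{stress} with $X$ therefore gives
\[
\int_\Omega\Big(b\,e\cdot y-\alpha\frac{X\cdot x}{|x|^2}\Big)Ku^{p+1}=0 .
\]
On $\Omega\setminus D$ we have $|x|\ge\frac12$ and
\[
X\cdot x=-\tfrac12(e\cdot y)(1-|y|^2)-s\Big(\tfrac12(1+|y|^2)-(e\cdot y)^2\Big)\le0 .
\]
So the factor multiplying $Ku^{p+1}$ is at least $b/2$ on $\Omega\setminus D$. On $D$ it is at least $-C\alpha/|x|$. Hence
\begin{equation}\label{large}
A\le C\alpha A_D .
\end{equation}

\medskip\noindent\emph{Step 2: a covering.}
Let $\rho(x)=c_0\min\{\delta(x),|x|/\alpha\}$, with $c_0$ so small that Proposition \ref{apriori} applies on every ball $B_{\rho(x)}(x)$. The function $\rho$ is $c_0$-Lipschitz. So we can cover $\Omega\setminus\{0\}$ by balls $Q_i=B_{\rho_i/16}(x_i)$ of bounded overlap, where $\rho_i=\rho(x_i)$. On $Q_i$, the functions $|x|$, $\delta$ and $K$ are comparable to their values at $x_i$. Put $\delta_i=\delta(x_i)$ and $m_i=\inf_{Q_i}u$.

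Let $G$ be the Green function of $\Omega$. As $u$ is superharmonic, $u\ge\min\{m_i,\,c\,m_i\rho_i^{N-2}G(\cdot,x_i)\}$. The bound $G(x,x')\ge c\,\delta(x)\delta(x')$ and the formula for the Poisson kernel give
\begin{equation}\label{low}
u\ge c\,m_i\rho_i^{N-1}\delta\quad\text{in }\Omega,\qquad |u_\nu(z)|\ge c\,\frac{m_i\rho_i^{N-1}}{|z-x_i|^N}\quad\text{for }z\in\partial\Omega .
\end{equation}
Apply the first estimate of Proposition \ref{apriori} at the point $x_0+(1-1/\alpha)e$. There $\delta=1/\alpha$, $\rho\ge c/\alpha$ and $K\ge cR^\alpha$. Together with \eqref{low}, this yields
\begin{equation}\label{mi}
m_i^{p-1}\le C\alpha^{p+1}\rho_i^{-L}R^{-\alpha},\qquad L=(N-1)(p-1).
\end{equation}
The second estimate of Proposition \ref{apriori} gives
\[
J_i:=\int_{Q_i}\frac{Ku^{p+1}}{|x|}\le C\,\frac{K(x_i)\,m_i^{p+1}|Q_i|}{|x_i|}.
\]
We now sum $J_i$ over the balls which meet $D$, in two groups.

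\medskip\noindent\emph{Step 3: balls with $\delta_i\le\alpha^{-3}|x_i|$.}
Here $\rho_i=c_0\delta_i$, and $K(x_i)m_i^{p-1}\le C\delta_i^{-2}$ by Proposition \ref{apriori}. The set $\Delta_i=\partial\Omega\cap B_{2\delta_i}(x_i)$ has area at least $c\,\delta_i^{N-1}$, and $|u_\nu|\ge c\,m_i/\delta_i$ on it by \eqref{low}. So
\[
J_i\le C\,\frac{m_i^2\delta_i^{N-2}}{|x_i|}\le C\,\frac{\delta_i}{|x_i|}\int_{\Delta_i}u_\nu^2 .
\]
Fix $z\in\partial\Omega$. If $z\in\Delta_i$, then $|x_i|$ is comparable to $|z|$, and each dyadic range of $\delta_i$ contains a bounded number of such indices. The sum of $\delta_i/|x_i|$ over these indices is therefore at most $C\alpha^{-3}$. By \eqref{flux}, this group contributes at most $C\alpha^{-2}A$.

\medskip\noindent\emph{Step 4: balls with $\delta_i>\alpha^{-3}|x_i|$.}
Here $\rho_i\ge c_0\alpha^{-3}|x_i|$. On $D$ we have $|x|^2\le R^2-s$, so $|x|/R\le e^{-s/8}$. Put $M=p+1+3L$. For $\alpha\ge2L$, \eqref{mi} gives
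\[
K(x_i)m_i^{p-1}\le C\alpha^M(|x_i|/R)^{\alpha/2}\le C\alpha^Me^{-s\alpha/16}.
\]
By Hardy's inequality,
\[
\sum_i\frac{m_i^2|Q_i|}{|x_i|}\le C\int_\Omega\frac{u^2}{|x|}\le C\int_\Omega|\nabla u|^2=C\int_\Omega Ku^{p+1}\le CA .
\]
So this group contributes at most $C\alpha^Me^{-s\alpha/16}A$.

Combining the two groups with \eqref{large}, we obtain
\[
1\le C\big(\alpha^{-1}+\alpha^{M+1}e^{-s\alpha/16}\big).
\]
This is false if $\alpha\ge C_0$ and $s\ge C_0\alpha^{-1}\log\alpha$, with $C_0$ large.
\end{proof}

\section{Appendix}

We prove Proposition \ref{apriori}. Step 1 below is Pacard's small energy theorem \cite{Pac}, adapted to a weight. Step 2 is a defect measure argument. For such arguments under an energy bound see \cite{WW}, and for a related use of the stress tensor for the Liouville equation see \cite{FWWW}. We need the following result, which is the main theorem of \cite{ADHR} applied to the operator $(M,\sigma)\mapsto\dv M-\sigma$.

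\begin{thmC}[Arroyo-Rabasa, De Philippis, Hirsch and Rindler]
Let $M$ be a matrix valued Radon measure on an open subset of $\R^N$, whose divergence is a Radon measure. If $dM/d|M|$ has rank at least $\ell$ at $|M|$-almost every point, then $|M|$ is absolutely continuous with respect to the Hausdorff measure $\mathcal H^\ell$.
\end{thmC}

By scaling, assume that $u$ is defined on $B_1$, with $\frac12\le K\le\frac32$ and $|\nabla K|\le\eta$. Put
\[
\beta=\frac2{p-1},\qquad\kappa=N-2-2\beta,\qquad\theta=\frac12-\frac1{p+1}>\frac13 .
\]
For a ball $D$ of radius $r$, let $\lambda D$ be its concentric dilate, and set
\[
\Theta(D)=r^{-\kappa}\int_Du^{p+1},\qquad\Sigma(D)=r^{-\kappa-\beta}\int_Du^p .
\]
These quantities are invariant under the rescaling $u\mapsto r^\beta u(x+r\,\cdot)$, which preserves the assumptions on $K$ when $r\le1$. Testing the equation with a power of a cutoff function gives
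\begin{equation}\label{univ}
\Sigma(D)\le C\qquad\text{whenever }\tfrac32D\subset B_1 .
\end{equation}
This already proves the first inequality of the proposition.

\medskip\noindent\emph{Step 1. If $\eta$ and $\eps_1$ are small, $D\subset B_1$ and $\Theta(D)\le\eps_1$, then $u\le Cr^{-\beta}$ on $\frac12D$.}

Rescale so that $D=B_1$. By Caccioppoli's inequality, $\int_{B_{7/8}}(|\nabla u|^2+u^2)\le C\eps_1^{2/(p+1)}$. Suppose that $\sup_{B_{1/2}}u\ge16^\beta$. Let $x_*$ maximize $(\frac34-|x|)^\beta u(x)$ on $\overline{B_{3/4}}$, and put $\lambda_*=u(x_*)^{-1/\beta}$. Then $\lambda_*\le\frac14(\frac34-|x_*|)$, and $u\le2u(x_*)$ on $B_{\lambda_*}(x_*)$.

Let $u^\lambda(\omega)=\lambda^\beta u(x_*+\lambda\omega)$, $I(\lambda)=\int_{\partial B_1}(u^\lambda)^2$, $\Theta(\lambda)=\Theta(B_\lambda(x_*))$ and
\[
\cE(\lambda)=\int_{B_1}\Big(\frac{|\nabla u^\lambda|^2}2-\frac{K(x_*+\lambda\omega)(u^\lambda)^{p+1}}{p+1}\Big)+\frac\beta2I(\lambda).
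\]
Then $\cE(0^+)=0$, and the equation gives
\[
\cE'(\lambda)\ge\lambda\int_{\partial B_1}(\partial_\lambda u^\lambda)^2-\eta\,\Theta(\lambda),\qquad \cE(\lambda)\ge\frac\theta2\,\Theta(\lambda)+\frac\lambda4I'(\lambda).
\]
Choose $R\in(\frac1{16},\frac18)$ with $\cE(R)\le C\eps_1^{2/(p+1)}$, and let $T=\int_0^R\Theta(\lambda)\,d\lambda$. The first inequality gives $\cE\le\cE(R)+\eta T$ on $(0,R)$. Integrating the second then gives
\[
\frac\theta2T\le R\big(\cE(R)+\eta T\big)+\frac14\int_0^RI\,d\lambda .
\]
The last integral is bounded, by \eqref{univ} and H\"older's inequality on dyadic annuli. So $T\le C$ for small $\eta$, and
\[
\int_0^R\lambda\int_{\partial B_1}(\partial_\lambda u^\lambda)^2\,d\lambda\le C\big(\eps_1^{2/(p+1)}+\eta\big).
\]
On the other hand, $|\nabla u|\le Cu(x_*)/\lambda_*$ on $B_{\lambda_*/2}(x_*)$. Hence $\lambda\partial_\lambda u^\lambda\ge\frac\beta2(\lambda/\lambda_*)^\beta$ on $\partial B_1$ for $\lambda\le c\lambda_*$. The left side is therefore bounded below by a positive constant, which is a contradiction for small $\eps_1$ and $\eta$.

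\medskip\noindent\emph{Step 2. If $2D\subset B_{1/2}$ and $\Theta(D)\ge\eps_1$, then $\Theta(D)^{1/4}\le C\,\Sigma(2D)$.}

For a given solution the radii of these balls are bounded below, so the ratio $\Theta(D)^{1/4}/\Sigma(2D)$ attains a maximum. Suppose that the maxima tend to infinity along solutions $u_n$ with weights $K_n$. Rescale a maximizing ball to $B_1$, and put
\[
T_n=\int_{B_1}u_n^{p+1}\ge\eps_1,\qquad S_n=\int_{B_2}u_n^p .
\]
Then $S_n\le C$ by \eqref{univ}, and $S_n=o(T_n^{1/4})$. By maximality, every ball $D$ of radius $r$ with $2D\subset B_2$ and $\Theta(D)\ge\eps_1$ satisfies
\begin{equation}\label{max}
\frac1{S_n}\int_{2D}u_n^p\ge c\,r^{\kappa+\beta}\Big(\frac{\Theta(D)}{T_n}\Big)^{1/4}.
\end{equation}
Taking $r=\frac14$ shows that $\int_{B_{3/2}}u_n^{p+1}\le CT_n$. Also $\int_{B_2}u_n^2\le CS_n^{2/p}=o(T_n)$, and $|\nabla u_n|^2-K_nu_n^{p+1}=\frac12\Delta u_n^2$. So, along a subsequence, in the sense of measures on $B_{3/2}$,
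\[
\frac{K_nu_n^{p+1}}{T_n}\rightharpoonup\mu,\qquad\frac{\nabla u_n\otimes\nabla u_n}{T_n}\rightharpoonup A\mu,
\]
where $A\ge0$, $\tr A=1$ and $\mu(\overline{B_1})\ge\frac12$. By \eqref{stress}, the divergence of $(\theta I-A)\mu$ is a Radon measure. Since $\theta>\frac13$, at most two eigenvalues of $A$ can equal $\theta$. This is where $p>5$ is used. Theorem C gives $\mu\ll\mathcal H^{N-2}$.

Put $a=\kappa+\frac32\beta<N-2$. By the standard density theorem, $\mu$-almost every $x$ satisfies
\begin{equation}\label{dens}
\mu(\overline{B_r(x)})\le r^a\qquad\text{for all small }r .
\end{equation}
Passing to a further subsequence, there are two cases.

Suppose first that $T_n$ is bounded, so that $S_n\to0$. At a point satisfying \eqref{dens}, some small ball $B_r(x)$ has $\Theta<\eps_1$ for all large $n$, because $a>\kappa$. By Step 1, $u_n$ is uniformly bounded near $x$. So $\int u_n^{p+1}\le CS_n\to0$ there, and $x\notin\operatorname{supp}\mu$. This contradicts $\mu\ne0$.

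Suppose next that $T_n\to\infty$. Choose $Z\subset\overline{B_1}$ with $\mu(Z)>0$ on which \eqref{dens} holds uniformly. For small $r$, cover $Z$ by balls $D_i$ of radius $r$ centred at $r$-separated points of $Z$. If $\mu(D_i)>0$, then \eqref{max} applies to $D_i$ for large $n$. The balls $2D_i$ have bounded overlap. Summing, letting $n\to\infty$ and using \eqref{dens}, we get
\[
C\ge\sum_ir^{\kappa+\beta}\big(r^{-\kappa}\mu(D_i)\big)^{1/4}\ge r^{\beta-\frac34(a-\kappa)}\sum_i\mu(D_i)\ge r^{-\beta/8}\mu(Z).
\]
This is false for small $r$.

\medskip\noindent\emph{Step 3. Conclusion.}
If $\Theta(B_{1/4})\le\eps_1$, then $u\le C$ on $B_{1/8}$ by Step 1. Harnack's inequality then gives $u\le Cm$ on $Q=B_{1/16}$. Otherwise, Step 2 and \eqref{univ} give $\int_{B_{1/4}}u^{p+1}\le C$ and $\int_{B_{1/2}}u^p\ge c$. Comparison with the Green potential of $Ku^p$ in $B_{3/4}$ then gives $m\ge c$. In both cases $\int_Qu^{p+1}\le Cm^{p+1}$. \qed

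\end{document}
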